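\documentclass[twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks
\newcommand{\I}{\mathcal{I}}
\newcommand{\eb}{\varepsilon_b}
\newcommand{\Rt}{\tilde{R}}

\begin{document}

\title{Conformal towers in rotating few-fermion systems at arbitrary interaction strength}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Rotating two-dimensional Fermi gases are conformally invariant to first order in a contact interaction, beyond which a quantum anomaly breaks the symmetry. We prove that for zero-range interactions the time-averaged anomaly is a bounded operator, at any particle number and any scattering length. The bound is independent of the state and of the rotation frequency, whereas the conformal generators grow without limit. As a result, the exact spectrum above a threshold energy splits into conformal towers with spacing $2\hbar\omega+O(E^{-1/2})$, and breathing oscillations persist for a time at least proportional to their amplitude. The lowest states with angular momentum $M$ have the conformal hyperradial wave function up to an error $O(|M|^{-1/2})$ in norm. For a weak attraction $g$, the threshold lies below the ground state and the errors are $O(g^2)$ uniformly in energy.
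\end{abstract}

\maketitle

\section{Introduction}

Cold-atom experiments can now prepare a few fermions in a two-dimensional (2D) harmonic trap, tune their interaction, and set them in rotation~\cite{bayha20,lunt24}. Since a 2D contact interaction scales like the kinetic energy, such a system has a classical SO(2,1) conformal symmetry~\cite{pitaevskii97}. Where this symmetry is exact, the spectrum consists of conformal towers, each made of a primary state and its breathing excitations at multiples of twice the trap frequency $\omega$. The wave function then factorizes, with a universal dependence on the hyperradius~\cite{werner06}. In the quantum theory, however, the interaction must be renormalized, which introduces a two-body binding energy $\eb$ and breaks the symmetry~\cite{olshanii10,hofmann12}. This anomaly is of second order in the coupling $g$. Bekassy and Hofmann used that fact to obtain the towers and the hyperradial wave function in first-order degenerate perturbation theory, both without~\cite{bekassy22} and with rotation~\cite{bekassy23}, and verified the towers numerically for up to 20 particles. Their result describes a given level in the limit $g\to0$. It contains no error estimate and makes no statement at finite coupling.

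Beyond first order, the two-body problem is solved exactly~\cite{busch98}, and slightly larger systems have been treated numerically~\cite{liu10,yin20}. The anomalous shift of the breathing mode has been estimated from hydrodynamics, sum rules, and the virial expansion~\cite{hofmann12,gao12,taylor12,chafin13}. Corrections to individual towers are known perturbatively near a scale-invariant point~\cite{werner12,moroz12,maki18}. More recently, Tierz~\cite{tierz25} found a sum-rule shift that falls off inversely with energy. That calculation keeps a single hyperangular channel and models the anomaly by an inverse-square potential, which is an approximation for more than two particles. We are not aware of a result that controls the anomaly in all states of the full problem.

In this work, we derive such a result and use it to remove the restriction to weak coupling. The anomaly is given by Tan's contact~\cite{tan08,hofmann12}. We prove that its time average never exceeds a constant $K$ that depends only on the particle numbers and on $\eb/\hbar\omega$. In oscillator units, this has three consequences for the exact Hamiltonian at every coupling and rotation frequency: (i)~in any state, the squared cloud size departs from an undamped oscillation at $2\omega$ by at most $K(\tau+|t|)$, with a constant $\tau$; (ii)~all levels above an explicit threshold form towers whose spacing differs from $2$ by at most $6K/\sqrt{E}$, with $E$ the internal energy; and (iii)~the states below the breathing threshold of each angular momentum sector have the conformal hyperradial wave function up to an error $O(E^{-1/2})$. Conformal invariance thus emerges at high energy and at large angular momentum, however strong the interaction. For weak attraction $K=O(g^2)$, so that the tower structure of Ref.~\cite{bekassy23} holds with an error that is uniform over the entire spectrum.

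The proof rests on an estimate for the real-time exchange of a particle between two interacting pairs. Section~\ref{sec:model} defines the model and its anomalous symmetry algebra, and Sec.~\ref{sec:bound} derives the bound on the anomaly. We apply it to the dynamics and the spectrum in Sec.~\ref{sec:towers} and to the wave function in Sec.~\ref{sec:hyper}. The exchange estimate and the construction of the towers are given in two Appendixes.

\section{Rotating 2D Fermi Gases with Zero-Range Interactions}\label{sec:model}

We consider $N=N_\uparrow+N_\downarrow$ fermions of equal mass, with $N_\uparrow,N_\downarrow\geq1$, and set $\hbar$, the mass, and $\omega$ to one. Rotation at a frequency $0\leq\Omega\leq1$ adds $-\Omega L_z$ to the Hamiltonian. The center of mass separates at any coupling, and the energies in the rotating frame are~\cite{bekassy23}
\begin{equation}\label{eq:rot}
E(\Omega)=E-\Omega M+1+(1-\Omega)b+(1+\Omega)c .
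\end{equation}
Here, $b,c=0,1,\ldots$ count guiding-center and cyclotron quanta, $M$ is the internal angular momentum, and $E$ is an eigenvalue of the internal Hamiltonian $H$ without rotation. From now on, all operators act on the $2(N-1)$ internal coordinates. A \emph{sector} is a subspace of fixed $M$ and total spin. The generators and the anomaly introduced below preserve each sector, so our results hold for every $\Omega$ with the same constants.

\subsection{Zero-range interactions}

We label pairs of opposite spin by $p=(i,j)$ and define ${\bf r}_p=({\bf r}_{i\uparrow}-{\bf r}_{j\downarrow})/\sqrt2$. For each pair, the noninteracting Hamiltonian splits as $H_0=h_p+H_p'$, where $h_p$ is the 2D oscillator for ${\bf r}_p$. Its $s$-wave states $|n\rangle_p$ have energy $2n+1$ and take the value $\pi^{-1/2}$ at the origin. Let
\begin{equation}
B_p=\sum_{n\geq0}{}_p\langle n| ,\qquad P_p=\sum_{n\geq0}|n\rangle_p\,{}_p\langle n| .
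\end{equation}
Thus $B_p\Psi$ is $\sqrt\pi$ times the wave function at ${\bf r}_p=0$, and $P_p$ projects on the relative $s$ wave. Collecting the $B_p$ in a column $B$, the contact interaction is formally
\begin{equation}
g\sum_{ij}\delta^{(2)}({\bf r}_{i\uparrow}-{\bf r}_{j\downarrow})=u\,B^\dagger B,\qquad u=\frac{g}{2\pi}.
\end{equation}
Within a degenerate level of $H_0$ it reduces to $u\sum_pP_p$, which is the matrix diagonalized in Ref.~\cite{bekassy23}.

To renormalize, one restricts $B_p$ to $n<n_c$, sums the Born series with a bare coupling $u_0$, and takes $n_c\to\infty$ at fixed
\begin{equation}
\frac1u=\frac1{u_0}+\frac12\ln n_c\equiv\frac12\ln\frac{\eb}{2}.
\end{equation}
With $G_0(z)=(z-H_0)^{-1}$, the resolvent $G(z)=(z-H)^{-1}$ becomes
\begin{equation}\label{eq:krein}
G=G_0+G_0B^\dagger\,\Theta^{-1}BG_0 ,
\end{equation}
where the operator matrix $\Theta(z)$ has the entries
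\begin{align}
\Theta_{pp}&=\frac12\ln\frac{\eb}{2}-\frac12\,\psi\Bigl(\frac{1+H_p'-z}{2}\Bigr),\label{eq:diag}\\
\Theta_{pq}&=-B_pG_0(z)B_q^\dagger\qquad(p\neq q),\label{eq:off}
\end{align}
and $\psi$ is the digamma function. This is the standard zero-range Hamiltonian. In free space, it is self-adjoint and bounded below for every $N$ and $\eb>0$, and it is a limit of short-range potentials~\cite{dellantonio94,dimock04,griesemer22}. The trap adds a positive potential, enters Eq.~\eqref{eq:krein} through $H_0$~\cite{busch98,liu10}, and makes the spectrum discrete. Weak attraction, $g\to0^-$, corresponds to $\eb\to0$.

An eigenstate obeys the boundary condition
\begin{equation}\label{eq:bp}
\Psi\simeq\pi^{-1/2}\,\xi_p\,\ln\frac{|{\bf r}_{i\uparrow}-{\bf r}_{j\downarrow}|}{a_{\rm 2D}}\qquad({\bf r}_p\to0),
\end{equation}
where $\eb=4e^{-2\gamma_E}/a_{\rm 2D}^2$ and $\xi_p$ depends on the remaining coordinates. Write $\Xi\Psi$ for the column of the $\xi_p$. The singularity comes from the factor $G_0B^\dagger$ in Eq.~\eqref{eq:krein}, and therefore
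\begin{equation}\label{eq:charge}
\Xi\,G(z)=\Theta(z)^{-1}BG_0(z).
\end{equation}
Differentiating Eq.~\eqref{eq:krein} with $\partial\Theta/\partial\ln\eb=1/2$ gives the adiabatic relation~\cite{tan08,werner12}
\begin{equation}\label{eq:adiabatic}
\I\equiv\frac{\partial H}{\partial\ln a_{\rm 2D}}=-2\frac{\partial H}{\partial\ln\eb}=\Xi^\dagger\Xi\geq0 .
\end{equation}
Tan's contact is $2\pi\I$.

\subsection{Anomalous symmetry algebra}

Let $\Rt$ be the internal hyperradius, so that $C=\Rt^2/2$ is the internal trap potential, and let $D=-i(\Rt\partial_{\Rt}+N-1)$ generate dilations. Multiplication by $e^{i\lambda C}$ preserves Eq.~\eqref{eq:bp}, and hence $i[H,C]=D$. A dilation changes both the trap frequency and the scattering length,
\begin{equation}
e^{i\lambda D}H(\omega,a_{\rm 2D})e^{-i\lambda D}=e^{-2\lambda}H(e^{2\lambda}\omega,e^{-\lambda}a_{\rm 2D}).
\end{equation}
The derivative at $\lambda=0$ is the anomalous commutator $i[H,D]=2H-4C+\I$ of Ref.~\cite{hofmann12}. Together with $[C,D]=2iC$, it implies that the internal breathing operator $R^\dagger=iD+H-2C$ satisfies
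\begin{align}
[H,R^\dagger]&=2R^\dagger+\I,\label{eq:HR}\\
[R,R^\dagger]&=4H+2\I.\label{eq:RR}
\end{align}
Without $\I$, this is the algebra of Ref.~\cite{bekassy23}. We use these identities only between finite linear combinations of eigenstates, and extend bounded expressions by continuity.

The virial theorem, $\langle\I\rangle=4\langle C\rangle-2E$, limits the anomaly in an eigenstate only to $O(E)$, the same size as the other terms in the algebra. We now show that it is in fact $O(1)$.

\section{Bound on the Conformal Anomaly}\label{sec:bound}

Define the constants
\begin{align}
\kappa&=\pi(N_\uparrow-1)(N_\downarrow-1)+8(N-2),\\
\gamma&=\Bigl\|\sum\nolimits_pP_p\Bigr\|\leq N_\uparrow N_\downarrow ,
\end{align}
where the norm is taken over fermionic states. Choose any $\Lambda>0$ for which
\begin{equation}\label{eq:ell}
\ell=\frac12\ln\frac{\Lambda}{\eb}-\frac1\Lambda-\frac{\kappa}{1-e^{-\pi\Lambda}}
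\end{equation}
is positive. A sufficiently large $\Lambda$ has this property at every coupling. Set
\begin{equation}\label{eq:K}
K=\frac{2\pi\Lambda}{1-e^{-2\pi\Lambda}}\,\frac{\gamma}{\ell^2},\qquad\tau=\frac1{2\Lambda}.
\end{equation}
Our central result is that, \emph{for every normalized state and every time interval of length $T$,}
\begin{equation}\label{eq:main}
\int_{t_0}^{t_0+T}dt\,\langle\I(t)\rangle\leq K(\tau+T),
\end{equation}
where $\I(t)=e^{iHt}\I e^{-iHt}$. In particular, letting $T\to\infty$ shows that $\langle\I\rangle\leq K$ in every eigenstate.

\subsection{Derivation}

The method is Kato's theory of smooth perturbations~\cite{kato66}, which Iorio and O'Carroll applied to $N$ particles with weak regular potentials~\cite{iorio72}. No weak coupling is needed here, because over a short time $1/\Lambda$ the 2D scattering amplitude is small at all energies. To make this precise, we bound $\Theta^{-1}$ on the whole line ${\rm Im}\,z=\Lambda$.

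We begin with the diagonal entries. For $w=x+iy$ with $y\neq0$, the series for the digamma function gives
\begin{equation}
{\rm Re}\,\psi(w)=\lim_{J\to\infty}\Bigl[\ln J-\sum_{n=0}^{J-1}\frac{x+n}{(x+n)^2+y^2}\Bigr].
\end{equation}
The sum exceeds the corresponding integral, $\ln|w+J|-\ln|w|$, by at most the total decrease of the function $v/(v^2+y^2)$ along the real $v$ axis, which is $1/|y|$. Hence ${\rm Re}\,\psi(w)\geq\ln|y|-1/|y|$ for all $x$. In Eq.~\eqref{eq:diag} we have $|y|=\Lambda/2$, so that
\begin{equation}\label{eq:diagbound}
-{\rm Re}\,\Theta_{pp}\geq\frac12\ln\frac\Lambda\eb-\frac1\Lambda .
\end{equation}

For the off-diagonal entries, Appendix~\ref{app:exchange} proves that
\begin{equation}\label{eq:exchange}
\int_0^\pi dt\,\bigl|\langle f_1|B_pe^{-iH_0t}B_q^\dagger|f_2\rangle\bigr|\leq\kappa_{pq}\|f_1\|\,\|f_2\| ,
\end{equation}
with $\kappa_{pq}=\pi$ for disjoint pairs and $\kappa_{pq}=8$ for pairs that share one particle. Since $e^{-i\pi H_0}$ is the parity operator up to a phase, the same bound holds on each later interval of length $\pi$. Inserting $G_0(z)=-i\int_0^\infty dt\,e^{i(z-H_0)t}$ in Eq.~\eqref{eq:off} gives $\|\Theta_{pq}\|\leq\kappa_{pq}/(1-e^{-\pi\Lambda})$. The absolute value in Eq.~\eqref{eq:exchange} is what makes this independent of ${\rm Re}\,z$. A given pair shares a particle with $N-2$ other pairs and is disjoint from $(N_\uparrow-1)(N_\downarrow-1)$. The off-diagonal part of $\Theta$ thus has norm at most $\kappa/(1-e^{-\pi\Lambda})$. Together with Eq.~\eqref{eq:diagbound}, this yields
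\begin{equation}\label{eq:inverse}
\|\Theta(z)^{-1}\|\leq1/\ell\qquad({\rm Im}\,z=\Lambda).
\end{equation}

Next, we compare the interacting and the free evolution of a normalized state $\Psi$. In the latter,
\begin{equation}
B_pe^{-iH_0t}\Psi=e^{-iH_p't}\sum_ne^{-i(2n+1)t}\,{}_p\langle n|\Psi\rangle ,
\end{equation}
and the orthogonality of the exponentials gives, on any interval of length $\pi$,
\begin{equation}\label{eq:free}
\int dt\,\|B_pe^{-iH_0t}\Psi\|^2=\pi\|P_p\Psi\|^2 .
\end{equation}
We apply Plancherel's theorem along $z=\nu+i\Lambda$, use Eqs.~\eqref{eq:charge} and~\eqref{eq:inverse}, and transform back:
\begin{align}
\int_0^\infty\!dt\,e^{-2\Lambda t}\langle\I(t)\rangle
&=\int\frac{d\nu}{2\pi}\,\|\Theta(z)^{-1}BG_0(z)\Psi\|^2\nonumber\\
&\leq\frac1{\ell^2}\int_0^\infty\!dt\,e^{-2\Lambda t}\|Be^{-iH_0t}\Psi\|^2\nonumber\\
&\leq\frac{\pi\gamma}{\ell^2(1-e^{-2\pi\Lambda})}=K\tau .\label{eq:laplace}
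\end{align}
This holds for all initial states, and hence for any starting time. Finally, for $0\leq t\leq T$,
\begin{equation}
1=e^{-2\Lambda t}+2\Lambda\int_0^tdt'\,e^{-2\Lambda(t-t')} .
\end{equation}
We multiply by $\langle\I(t)\rangle\geq0$, integrate over $t$, and apply Eq.~\eqref{eq:laplace} at the starting times $0$ and $t'$. The result is $\int_0^Tdt\,\langle\I(t)\rangle\leq K\tau(1+2\Lambda T)$, which is Eq.~\eqref{eq:main}.

\subsection{Size of the bound}

For weak attraction, the choice $\Lambda=1$ gives $\ell\geq1/(2|u|)$ as soon as $2\pi/|g|\geq3+2.1\kappa$. In that range, we may take
\begin{equation}\label{eq:weak}
K=\tfrac23N_\uparrow N_\downarrow\,g^2,\qquad\tau=\tfrac12 .
\end{equation}
The choice $\Lambda=|u|^{1/2}$ gives instead $K=\gamma u^2[1+O(|u|^{1/2})]$. This prefactor is optimal: by Eq.~\eqref{eq:adiabatic}, a level with first-order shift $u\gamma'$ has $\langle\I\rangle=u^2\gamma'$ to leading order, and $\gamma$ is the supremum of all $\gamma'$.

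At arbitrary coupling, $\Lambda=e^{2\kappa+4}\max(1,\eb)$ gives $\ell>1.9$ and
\begin{equation}\label{eq:strong}
K\leq2N_\uparrow N_\downarrow\,e^{2\kappa+4}\max(1,\eb).
\end{equation}
The linear growth with $\eb$ cannot be avoided, since a tightly bound pair has $\langle\I\rangle\simeq2\eb$. The dependence on $N$ is crude. At strong coupling, the content of Eq.~\eqref{eq:main} is its uniformity in the state rather than the value of $K$.

The bound also limits the interaction shifts themselves. Let $E_k$ and $E_k^{(0)}$ be the $k$th levels of $H$ and $H_0$ in a sector. By Eq.~\eqref{eq:adiabatic}, $-K/2\leq\partial E_k/\partial\ln\eb\leq0$. Moreover, $G\to G_0$ in norm as $\eb\to0$ by Eq.~\eqref{eq:inverse}, so $E_k$ increases to $E_k^{(0)}$ in this limit. Therefore,
\begin{equation}\label{eq:shift}
0\leq E_k^{(0)}-E_k\leq\Delta\equiv\int_0^{\eb}\frac{d\varepsilon}{2\varepsilon}\,K(\varepsilon),
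\end{equation}
where $K(\varepsilon)$ is given by Eq.~\eqref{eq:weak} in its range and by Eq.~\eqref{eq:strong} otherwise. The integral converges because $K(\varepsilon)=O(1/\ln^2\varepsilon)$ at small $\varepsilon$. The constant $\Delta$ depends on neither $k$ nor the sector, and it is $O(g)$ for weak attraction.

\section{Breathing Modes and Conformal Towers}\label{sec:towers}

\subsection{Breathing dynamics}

Integrating the Heisenberg equation that follows from Eq.~\eqref{eq:HR} gives
\begin{equation}
e^{-2it}R^\dagger(t)-R^\dagger=i\int_0^tdt'\,e^{-2it'}\,\I(t').
\end{equation}
Since $\I=\Xi^\dagger\Xi$, the Cauchy--Schwarz inequality and Eq.~\eqref{eq:main} bound every matrix element of the right-hand side. In operator norm,
\begin{equation}\label{eq:drift}
\bigl\|e^{-2it}R^\dagger(t)-R^\dagger\bigr\|\leq K(\tau+|t|).
\end{equation}
The conformal charge is an unbounded operator, but its change over a finite time is bounded. With $\Rt^2=H-(R+R^\dagger)/2$, we obtain
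\begin{equation}\label{eq:size}
\Bigl|\langle\Rt^2\rangle_t-\langle H\rangle+{\rm Re}\bigl(e^{2it}\langle R^\dagger\rangle_0\bigr)\Bigr|\leq K(\tau+|t|)
\end{equation}
for every pure or mixed state of finite energy. An oscillation with a large amplitude $\mathcal A=|\langle R^\dagger\rangle_0|$ therefore keeps both its amplitude and its phase for times $t\ll\mathcal A/K$. This statement assumes neither hydrodynamics nor linear response.

\subsection{Conformal tower structure}

To pass from dynamics to the spectrum, we filter $R^\dagger$ in frequency. For $\delta>0$, let $\varphi(\nu)=\sqrt{2/\delta}\cos(\pi\nu/\delta)$ on $|\nu|\leq\delta/2$ and zero elsewhere. Let $w_\delta(t)$ be the squared modulus of its unitary Fourier transform. Then $\int dt\,w_\delta=1$ and $\int dt\,t^2w_\delta=\|\varphi'\|^2=\pi^2/\delta^2$, so that $\int dt\,|t|\,w_\delta\leq\pi/\delta$. The Fourier transform of $w_\delta$ is the autocorrelation of $\varphi$, which vanishes for $|\nu|\geq\delta$. The operator
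\begin{equation}
A_\delta=\int dt\,w_\delta(t)\,e^{-2it}R^\dagger(t)
\end{equation}
thus connects a level $E$ only to levels $E'$ with $|E'-E-2|<\delta$. By Eq.~\eqref{eq:drift},
\begin{equation}\label{eq:filter}
\|A_\delta-R^\dagger\|\leq\eta(\delta)\equiv K\Bigl(\tau+\frac\pi\delta\Bigr).
\end{equation}
In contrast, $R^\dagger$ itself is large at high energy. The anomaly enters Eq.~\eqref{eq:RR} with a positive sign, and hence
\begin{equation}\label{eq:lower}
\|R^\dagger\Psi\|^2\geq4\langle\Psi|H|\Psi\rangle .
\end{equation}
For any eigenstate with $E>0$, the normalized state $R^\dagger\Psi/\|R^\dagger\Psi\|$ therefore has a weight of at most $\eta(\delta)^2/4E$ at energies farther than $\delta$ from $E+2$.

The same two inequalities organize the whole spectrum. Define
\begin{equation}\label{eq:Estar}
E_*=\max\bigl\{\tfrac12,\;25K^2(\tau+2\pi)^2\bigr\}.
\end{equation}
\emph{In each sector, the exact levels $E\geq E_*$, counted with multiplicity, can be partitioned into infinite towers $E_{P,0}<E_{P,1}<\cdots$ such that}
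\begin{equation}\label{eq:towers}
\bigl|E_{P,a+1}-E_{P,a}-2\bigr|\leq\frac{6K}{\sqrt{E_{P,a}}} .
\end{equation}
Appendix~\ref{app:towers} gives the proof. With Eq.~\eqref{eq:rot}, every such state of the rotating gas carries the labels $|a,b,c\rangle_P$ of Ref.~\cite{bekassy23}, now at arbitrary coupling. Where several levels lie within the window~\eqref{eq:towers}, the labeling need not be unique, and $R^\dagger$ may connect an eigenstate to a superposition of these levels.

For sufficiently weak attraction, $E_*=1/2$. Since $E_k^{(0)}\geq N-1$, Eq.~\eqref{eq:shift} then places all levels above $E_*$. The complete spectrum consists of towers, with
\begin{equation}\label{eq:weaktowers}
\bigl|E_{P,a+1}-E_{P,a}-2\bigr|\leq\frac{4N_\uparrow N_\downarrow\,g^2}{\sqrt{E_{P,a}}} .
\end{equation}
The first-order shift is thus constant along a tower, which is the result of Ref.~\cite{bekassy23}. The two-body problem provides a check. Its $s$-wave levels solve $\Theta_{pp}(E)=0$~\cite{busch98}, which gives
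\begin{equation}
E_a=2a+1+u+\tfrac12u^2\psi(a+1)+O(u^3)
\end{equation}
at fixed $a$. The spacing is $2+u^2/(2a+2)+O(u^3)$, so the power $g^2$ in Eq.~\eqref{eq:weaktowers} is optimal. Since $\psi(a+1)\simeq\ln a$, the first-order shift is no longer accurate once $|u|\ln a\gtrsim1$. Equation~\eqref{eq:weaktowers} remains valid there.

\section{Hyperradial Wave Function at Finite Coupling}\label{sec:hyper}

In a conformal theory, a primary state with internal energy $s+1$ has the form $F_s(\Rt)\phi({\bf n})/\Rt^{N-2}$, where ${\bf n}$ denotes the hyperangles and~\cite{werner06,bekassy23}
\begin{equation}
F_s(\Rt)=\sqrt{\frac{2}{\Gamma(s+1)}}\,\Rt^se^{-\Rt^2/2}.
\end{equation}
Let $E_{\min}$ be the lowest exact level of a sector. Consider any normalized eigenstate $\Psi$ in that sector with $1<E\leq E_{\min}+2-\delta$ for some $\delta>0$, and put $s=E-1$. We show that \emph{there is a hyperangular function $\phi$ with}
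\begin{equation}\label{eq:factor}
\Bigl\|\Psi-\frac{F_s(\Rt)}{\Rt^{N-2}}\,\phi({\bf n})\Bigr\|\leq\frac{\eta(\delta)}{2\sqrt s}.
\end{equation}

The operator $A_\delta^\dagger$ lowers the energy by more than $2-\delta$ and therefore annihilates $\Psi$. Equation~\eqref{eq:filter} then gives $\|R\Psi\|\leq\eta(\delta)$. On an eigenstate, $R$ is a first-order differential operator in the hyperradius. With $y=\ln\Rt$ and $\chi=\Rt^{N-1}\Psi$, the integration measure is $dy\,d{\bf n}$, and $R\Psi$ corresponds to $Y\chi$, where
\begin{equation}
Y=-\partial_y+s+1-e^{2y}.
\end{equation}
The kernel of $Y$ consists of the functions $\Rt F_s(\Rt)\phi({\bf n})$. From $[Y,Y^\dagger]=4e^{2y}$ and $Y+Y^\dagger=2(s+1-e^{2y})$, we find
\begin{equation}
YY^\dagger=(Y-2)^\dagger(Y-2)+4s\geq4s ,
\end{equation}
which is the factorization of the Morse potential~\cite{infeld51}. Since $Y^\dagger Y$ and $YY^\dagger$ have the same nonzero spectrum, the component $\chi_\perp$ orthogonal to the kernel obeys $4s\|\chi_\perp\|^2\leq\|Y\chi\|^2\leq\eta(\delta)^2$. This proves Eq.~\eqref{eq:factor}.

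The norm $\|\chi_\perp\|$ is also the trace distance between $\Psi$ and its normalized factorized part. The probability of any range of hyperradii thus differs from that of the distribution $\Rt F_s^2(\Rt)$ by at most $\eta(\delta)/(2\sqrt s)$.

Two limits are of interest. First, the noninteracting levels satisfy $E_k^{(0)}\geq|M|+N-1$, so Eq.~\eqref{eq:shift} gives $s\geq|M|+N-2-\Delta$. The lowest states of large angular momentum therefore take the conformal form with an error $O(|M|^{-1/2})$ at every coupling, including states that contain bound pairs. Second, for weak attraction the right-hand side of Eq.~\eqref{eq:factor} is $O(g^2)$. With $\delta=1$, this covers all states with $s>0$ that derive from the lowest noninteracting level of a sector, and in particular those of the lowest Landau level, uniformly in $M$. References~\cite{bekassy22,bekassy23} obtained the factorization for eigenvectors of zeroth order in $g$. For these states it also survives the first-order correction to the eigenvectors, provided that $s$ includes the interaction shift.

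\section{Conclusion}

We have proved that the conformal anomaly of a trapped 2D Fermi gas with zero-range interactions is bounded after time averaging, for all particle numbers and scattering lengths. Conformal towers, undamped breathing, and the universal hyperradial wave function are therefore not restricted to first order in the interaction. They hold with explicit errors at any coupling and rotation frequency, and become exact at high energy, large amplitude, and large angular momentum, respectively.

Two questions remain open. Our constant $K$ grows exponentially with $N_\uparrow N_\downarrow$ at strong coupling and is then far too large for a quantitative comparison with experiment; the estimate of $\Theta^{-1}$ makes no use of the Pauli principle, which may improve it considerably. In addition, a small positive $g$ corresponds to a large $\eb$. Our results apply in that case, but $K$ must then cover the deeply bound states and is not small. A uniform $O(g^2)$ estimate for the repulsive branch alone would require separating it from these states.

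\appendix

\section{BOUND ON THE PAIR-EXCHANGE TERMS}\label{app:exchange}

Here we prove Eq.~\eqref{eq:exchange}. We treat the particles as distinguishable, which can only increase the bound, and take $f_1$ and $f_2$ to be finite combinations of oscillator states. Boundedness of $\Theta_{pq}$ at a fixed energy is known in free space~\cite{dellantonio94,dimock04,griesemer22}. What we need is a bound that is uniform in ${\rm Re}\,z$.

\subsection{Disjoint pairs}

For disjoint pairs, ${\bf r}_p$ and ${\bf r}_q$ are independent coordinates, and $H_0=h_p+h_q+H''$. Operators on different coordinates commute, so
\begin{multline}
\langle f_1|B_pe^{-iH_0t}B_q^\dagger|f_2\rangle\\
=\langle B_qe^{ih_qt}f_1|e^{-iH''t}|B_pe^{-ih_pt}f_2\rangle .
\end{multline}
The Cauchy--Schwarz inequality and the argument of Eq.~\eqref{eq:free} give $\kappa_{pq}=\pi$.

\subsection{Pairs with a common particle}

The three particles involved have four internal coordinates. These may be chosen as $({\bf r}_p,{\bf x})$ or as $({\bf r}_q,{\bf x}')$, where the two orthonormal Jacobi sets differ by a rotation through $\pi/3$. All other coordinates contribute a unitary factor that commutes with the operators below, and we suppress them. The oscillator propagator between ${\bf r}_q=0$ and ${\bf r}_p=0$ gives the kernel of $B_pe^{-iH_0t}B_q^\dagger$ as
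\begin{equation}
\frac{\pi}{(2\pi i\sin t)^2}\exp\Bigl[i\,\frac{(x^2+x'^2)\cos t-{\bf x}\cdot{\bf x}'}{2\sin t}\Bigr].
\end{equation}
This equals $U_t/(i\sin t)$, where $U_t$ is the unitary Gaussian operator with the same exponent and the prefactor $(4\pi i\sin t)^{-1}$. It commutes with the angular momentum $L$ of ${\bf x}$ and acts on ${\bf x}$ and its momentum ${\bf k}$ as
\begin{align}
U_t^\dagger\,{\bf x}\,U_t&=2{\bf x}\cos t+2{\bf k}\sin t,\nonumber\\
U_t^\dagger\,{\bf k}\,U_t&=\frac{4\cos^2t-1}{2\sin t}\,{\bf x}+2{\bf k}\cos t.\label{eq:Ut}
\end{align}
We have to bound
\begin{equation}
J=\int_0^\pi\frac{dt}{\sin t}\,|\langle f_1|U_t|f_2\rangle| .
\end{equation}
Unitarity alone gives a logarithmic divergence. We instead dominate the matrix element by an integral of positive functions on a circle. This is the idea of Herz's majorization principle for SL$(2,\mathbb R)$~\cite{herz70,cowling88}, for which we give a direct argument in the present setting.

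Let $h$ be the oscillator Hamiltonian for ${\bf x}$, and define the positive forms
\begin{equation}
O=\frac{|L|}{x^2}+\pi\delta^{(2)}({\bf x}),\qquad O(\theta)=e^{ih\theta}Oe^{-ih\theta}.
\end{equation}
In an oscillator state with $L=m\neq0$, the Hellmann--Feynman theorem gives $\langle x^{-2}\rangle=1/|m|$, and the delta function does not contribute. For $m=0$, we have $\pi\langle\delta^{(2)}({\bf x})\rangle=1$. All diagonal elements of $O$ thus equal one. Its off-diagonal elements connect states of equal $m$, whose energies differ by nonzero even integers. Consequently,
\begin{equation}\label{eq:resolution}
\frac1\pi\int_0^\pi d\theta\,O(\theta)=1 .
\end{equation}
The functions $\rho_j(\theta)=[\langle f_j|O(\theta)|f_j\rangle/\pi]^{1/2}$ therefore satisfy $\int_0^\pi d\theta\,\rho_j^2=\|f_j\|^2$.

The form $O(\theta)$ is built from $L$ and ${\bf x}(\theta)={\bf x}\cos\theta+{\bf k}\sin\theta$, and it is homogeneous of degree $-2$ in the latter. By Eq.~\eqref{eq:Ut}, $U_t^\dagger{\bf x}(\theta)U_t=\lambda\,{\bf x}(\theta')$ with a real $\lambda\neq0$ and $0\leq\theta'<\pi$, where
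\begin{align}
\lambda\sin\theta'&=2\sin(t+\theta),\label{eq:lambda}\\
\cot\theta'&=\tfrac34\cot t+\tfrac14\cot(t+\theta).\label{eq:cot}
\end{align}
Hence $U_t^\dagger O(\theta)U_t=\lambda^{-2}O(\theta')$. We insert Eq.~\eqref{eq:resolution} to the left of $U_t$ and apply the Cauchy--Schwarz inequality to the positive form $O(\theta)$:
\begin{equation}
J\leq\int_0^\pi dt\int_0^\pi d\theta\,\frac{\rho_1(\theta)\rho_2(\theta')}{|\lambda|\sin t}.
\end{equation}

Now substitute $\alpha=\cot\theta$, $\beta=\cot\theta'$, and $v=\alpha+\cot t$. Put $\sigma_1(\alpha)=\rho_1(\theta)\sin\theta$ and $\sigma_2(\beta)=\rho_2(\theta')\sin\theta'$, so that $\sigma_j$ has norm $\|f_j\|$ on the real line. We have $dt\,d\theta=\sin^2t\,\sin^2\theta\,dv\,d\alpha$ and $\sin(t+\theta)=v\sin t\sin\theta$. With Eq.~\eqref{eq:lambda}, this gives
\begin{equation}
J\leq\int d\alpha\int\frac{dv}{2|v|}\,\sigma_1(\alpha)\sigma_2(\beta).
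\end{equation}
Equation~\eqref{eq:cot} becomes
\begin{equation}
\beta=\frac{3v}{4}-\frac{1+\alpha^2}{4v}-\frac\alpha2 .
\end{equation}
At fixed $\alpha$, each of the half-lines $v>0$ and $v<0$ covers the $\beta$ axis once, and
\begin{equation}
|v|\frac{\partial\beta}{\partial v}=\frac{3|v|}{4}+\frac{1+\alpha^2}{4|v|}=\sqrt{\alpha^2+\alpha\beta+\beta^2+\tfrac34}.
\end{equation}
Dropping the constant $3/4$, we arrive at
\begin{equation}
J\leq\int d\alpha\,d\beta\,\frac{\sigma_1(\alpha)\sigma_2(\beta)}{\sqrt{\alpha^2+\alpha\beta+\beta^2}} .
\end{equation}
This symmetric kernel is homogeneous of degree $-1$ and maps $|\beta|^{-1/2}$ to $\kappa_3|\alpha|^{-1/2}$, with
\begin{align}
\kappa_3&=\sum_\pm\int_0^\infty\frac{d\zeta}{\sqrt{\zeta(1\pm\zeta+\zeta^2)}}\nonumber\\
&=\sum_\pm\int_{-\infty}^\infty\frac{dy}{\sqrt{\sinh^2y+(2\pm1)/4}}\nonumber\\
&=2{\bf K}(1/2)+2{\bf K}(\sqrt3/2)<8 .
\end{align}
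Here, $\zeta=e^{2y}$, and ${\bf K}$ is the complete elliptic integral as a function of its modulus, with the tabulated values ${\bf K}(1/2)\simeq1.686$ and ${\bf K}(\sqrt3/2)\simeq2.157$. The Schur test gives $J\leq\kappa_3\|f_1\|\,\|f_2\|$, which completes the proof of Eq.~\eqref{eq:exchange}.

\section{CONSTRUCTION OF THE TOWERS}\label{app:towers}

We prove Eq.~\eqref{eq:towers} by constructing an injective operator that raises each level by the required amount. The reasoning is akin to residual bounds for eigenvalues~\cite{davis70}. We work in one sector with a fixed orthonormal eigenbasis and write $\eta_0=\eta(1/2)=K(\tau+2\pi)$, so that $\sqrt{E_*}\geq5\eta_0$.

For $j=0,1,\ldots$, let $\Pi_j$ project on the energies in $[2^jE_*,2^{j+1}E_*)$, and define
\begin{equation}
A=\sum_jA_{\delta_j}\Pi_j,\qquad\delta_j=\frac{4K}{\sqrt{2^jE_*}}<\frac12 .
\end{equation}
Take a normalized finite combination $\Psi$ of levels $E\geq E_*$, with mean energy $\bar E$. Then
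\begin{equation}
(A-R^\dagger)\Psi=(A_{1/2}-R^\dagger)\Psi+\sum_j\Phi_j ,
\end{equation}
where $\Phi_j=(A_{\delta_j}-A_{1/2})\Pi_j\Psi$. The vector $\Phi_j$ contains only energies strictly between $2^jE_*+3/2$ and $2^{j+1}E_*+5/2$. Since $E_*\geq1/2$, the vectors with even $j$ are mutually orthogonal, and so are those with odd $j$. Hence $\|\sum_j\Phi_j\|^2\leq2\sum_j\|\Phi_j\|^2$. Equation~\eqref{eq:filter} gives
\begin{equation}
\|\Phi_j\|\leq\Bigl(2\eta_0+\frac\pi4\sqrt{2^jE_*}\Bigr)\|\Pi_j\Psi\| .
\end{equation}
Using $\sum_j2^jE_*\|\Pi_j\Psi\|^2\leq\bar E$ and $\eta_0\leq\sqrt{\bar E}/5$, we obtain
\begin{align}
\|(A-R^\dagger)\Psi\|&\leq(1+2\sqrt2)\eta_0+\frac{\sqrt2\,\pi}{4}\sqrt{\bar E}\nonumber\\
&<1.9\sqrt{\bar E}.
\end{align}
On the other hand, $\|R^\dagger\Psi\|\geq2\sqrt{\bar E}$ by Eq.~\eqref{eq:lower}. Thus $A\Psi\neq0$.

For a basis state with energy $E$ in block $j$, call a basis state with energy $E'$ a \emph{candidate} if $|E'-E-2|<\delta_j$. Each state has finitely many candidates. The operator $A$ maps the span of any $n$ basis states injectively into the span of their candidates, so together they have at least $n$ candidates. Hall's marriage theorem, which holds for infinite families of finite sets~\cite{hall48}, then assigns to every state one of its candidates as a successor, with no successor used twice.

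A successor lies higher in energy by more than $3/2$ and therefore has a successor of its own. Going backwards, every state is reached in finitely many steps from a unique state that is not a successor. These states are the bottoms $E_{P,0}$ of disjoint infinite towers that exhaust the levels $E\geq E_*$. Finally, $\delta_j<4\sqrt2\,K/\sqrt E<6K/\sqrt E$ throughout block $j$, which is Eq.~\eqref{eq:towers}.

\end{document}
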